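\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}

\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\wi}{\mathbf{i}}
\newcommand{\wj}{\mathbf{j}}
\newcommand{\wk}{\mathbf{k}}
\newcommand{\wn}{\mathbf{n}}
\newcommand{\wu}{\mathbf{u}}
\newcommand{\wv}{\mathbf{v}}
\newcommand{\wx}{\mathbf{x}}
\newcommand{\wy}{\mathbf{y}}

\title[A short proof of the Daws--Horv\'ath theorem]{A short proof that the Daws--Horv\'ath algebra is purely infinite and has no simple ultrapowers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46M07, 46H10, 46H15 (primary); 43A20 (secondary)}

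\begin{document}

\begin{abstract}
Daws and Horv\'ath proved that an $\ell^1$-analogue of the Cuntz algebra is a purely infinite Banach $*$-algebra whose ultrapowers fail to be simple. We give a short, self-contained proof. Pure infiniteness follows from a pigeonhole argument and one explicit limit. The statement about ultrapowers follows by comparing an element with its adjoint in a representation on $\ell^1$. We also recover their description of the defining ideal and their results on traces.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

\subsection{Introduction}
A non-zero complex unital Banach algebra is \emph{purely infinite} if it is not isomorphic to $\mathbb C$ and each non-zero element $a$ admits $b,c$ with $bac=1$. Such an algebra is clearly simple. For $C^*$-algebras the property passes to ultrapowers, and Daws and Horv\'ath \cite{dh} showed that for Banach $*$-algebras it need not. Their example $\mc A/\mc J$ is obtained from the $\ell^1$-algebra of the Cuntz semigroup by imposing the relation $s_1s_1^*+s_2s_2^*=1$. Their main result \cite[Theorems~3.20 and~3.27]{dh} says that $\mc A/\mc J$ is infinite-dimensional and purely infinite, while none of its countably-incomplete ultrapowers is simple. We reprove this as Theorem~\ref{t:main}, using two observations.

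The first is that a non-zero element has an expansion in which more than half of the $\ell^1$-mass lies on monomials $s_\wu s_\wv^*$ with $\wv$ of one fixed length. These monomials are the starting points of disjoint rays, so the coefficients along some ray have non-zero sum. An explicit sequence of compressions converges to that sum. This replaces the recursion on supports, the partition by symmetric cores and the inductive approximation in \cite[Claim~3.9, Lemma~3.13, Proposition~3.14]{dh}.

The second is that the involution of $\mc A/\mc J$ is isometric, whereas $s_1+s_2$ and its adjoint act on $\ell^1$ with different norms. A single representation thus supplies both the upper and the lower norm estimate needed for ultrapowers. This removes the description of the annihilator of $\mc J$ and the construction of norming functionals in \cite[Lemma~3.22, Proposition~3.23]{dh}.

Section~\ref{s:main} contains the whole proof of the main result. The last two sections recover the other theorems of \cite{dh} about this algebra. In Section~\ref{s:ideal} we characterise the elements of $\mc J$, and in Section~\ref{s:traces} we use traces to distinguish $\mc A/\mc J$ from the algebras $\mc O_2^p$ of Phillips \cite{p1}.

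No result of \cite{dh} is assumed, but several ideas come from there. These are the sums of coefficients along branches, the rewriting of short monomials as longer ones, the representations on $\ell^p$, the test elements $2^{-n}(s_1^*+s_2^*)^n$, and the passage from a homomorphism which is not bounded below to an ideal of the ultrapower. Removing unwanted monomials by compressing with a word such as $s_1^Ns_2$ goes back to Cuntz \cite{cuntz}; see also \cite[Section~V.4]{dav}. Cuntz's method was adapted to $L^p$-spaces in \cite{p2} and \cite{cmr}, where it is combined with averaging over the gauge action. Bardadyn, Kwa\'sniewski and McKee \cite{bkm} give general pure infiniteness criteria for reduced and essential groupoid Banach algebras. To apply these here one must first know that the coefficient map of $\mc A/\mc J$ is injective, which is in substance Proposition~\ref{p:ray} below. The asymmetry in our second observation is the familiar one between the two halves of Hahn's $I$-norm; compare \cite[Section~2]{bkm}.

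\subsection{Ultrapowers}\label{s:ultra}
Let $\mc C$ be a Banach algebra and $\mc U$ an ultrafilter on a set $\Gamma$. The \emph{ultrapower} $(\mc C)_{\mc U}$ is the algebra of bounded families $(c_\gamma)_{\gamma\in\Gamma}$ in $\mc C$, modulo those with $\lim_{\mc U}\|c_\gamma\|=0$. The ultrafilter is \emph{countably-incomplete} if it contains sets $\Gamma=U_1\supseteq U_2\supseteq\cdots$ with empty intersection. Every non-principal ultrafilter on $\mathbb N$ is of this kind. Given such sets, $n(\gamma):=\max\{n\colon\gamma\in U_n\}$ tends to infinity along $\mc U$.

\section{The Cuntz-like algebra of Daws and Horv\'ath}\label{s:main}

\subsection{Preliminaries}
The \emph{Cuntz semigroup} $\mathrm{Cu}_2$ is the involutive monoid, with identity $e$ and zero $\lozenge$, generated by $s_1,s_2$ subject to $s_i^*s_i=e$ and $s_i^*s_j=\lozenge$ for $i\neq j$. Let $\mathbf I$ be the set of finite words in the letters $1,2$, including the empty word $\emptyset$. We write $|\wi|$ for the length of $\wi$, and $1^k$ for the word consisting of $k$ ones. For $\wi=(i_1,\ldots,i_n)$ put $s_\wi:=s_{i_1}\cdots s_{i_n}$, with $s_\emptyset:=e$. The non-zero elements of $\mathrm{Cu}_2$ have the standard unique normal form $s_\wi s_\wj^*$, where $\wi,\wj\in\mathbf I$.

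As in \cite{dlr,dh}, let $\mc A:=\ell^1(\mathrm{Cu}_2\setminus\{\lozenge\})$, with product $\delta_s\#\delta_t=\delta_{st}$, where $\delta_\lozenge:=0$, and with isometric involution $\delta_s^*=\delta_{s^*}$. For $f\in\mc A$ we abbreviate $f(s_\wi s_\wj^*)$ to $f(\wi,\wj)$. Let $\mc J$ be the closed two-sided ideal generated by
\[
f_0:=\delta_e-\delta_{s_1s_1^*}-\delta_{s_2s_2^*},
\]
and let $\pi\colon\mc A\to\mc A/\mc J$ be the quotient map. Since $f_0^*=f_0$ we have $\mc J^*=\mc J$, so $\mc A/\mc J$ is a Banach $*$-algebra with isometric involution.

When working in $\mc A/\mc J$ we write $s$ for $\pi(\delta_s)$. Thus $\|s_\wi s_\wj^*\|\leqslant1$ and $\pi(f)=\sum_{\wi,\wj}f(\wi,\wj)s_\wi s_\wj^*$. The semigroup relations give
\begin{align}\label{e:cancel}
s_\wi^*s_\wj=\begin{cases}
s_\wk&\text{if }\wj=\wi\wk,\\
s_\wk^*&\text{if }\wi=\wj\wk,\\
0&\text{if neither word is a prefix of the other,}
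\end{cases}
\end{align}
and iterating $1=s_1s_1^*+s_2s_2^*$ gives
\begin{align}\label{e:refine}
s_\wi s_\wj^*=\sum_{|\wk|=m}s_{\wi\wk}s_{\wj\wk}^*\qquad(m\geqslant0).
\end{align}

\subsection{Factoring the identity of $\mc A/\mc J$}
The \emph{ray} starting at $(\wu,\wv)\in\mathbf I\times\mathbf I$ is the set of pairs $(\wu1^k,\wv1^k)$ with $k\geqslant0$. We first show that the elements $t_N:=s_1^Ns_2$ detect rays.

\begin{lemma}\label{l:words}
Let $\wi,\wj,\wu,\wv\in\mathbf I$ with $|\wj|\geqslant|\wv|$. For all sufficiently large $N$,
\[
t_N^*s_\wu^*\,(s_\wi s_\wj^*)\,s_\wv t_N=\begin{cases}
1&\text{if $(\wi,\wj)$ lies on the ray starting at $(\wu,\wv)$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
We use \eqref{e:cancel} throughout. For $N\geqslant|\wx|$, the product $s_\wx^*t_N$ is $t_{N-k}$ if $\wx=1^k$, and is $0$ if $\wx$ contains the letter $2$. Also $t_M^*t_N$ is $1$ if $M=N$, and is $0$ otherwise. Hence, for $N\geqslant|\wx|,|\wy|$,
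\begin{align}\label{e:compress}
t_N^*s_\wx s_\wy^*t_N=(s_\wx^*t_N)^*(s_\wy^*t_N)=\begin{cases}
1&\text{if $\wx=\wy=1^k$ for some $k\geqslant0$,}\\
0&\text{otherwise.}
\end{cases}
\end{align}
Put $w:=(s_\wu^*s_\wi)(s_\wj^*s_\wv)$. If $(\wi,\wj)=(\wu\wx,\wv\wy)$ for some $\wx,\wy$, then $w=s_\wx s_\wy^*$ and \eqref{e:compress} is the assertion. If not, then $(\wi,\wj)$ is off the ray. As $|\wj|\geqslant|\wv|$, either $w=0$, or else $\wj=\wv\wy$ and $\wu=\wi\wk$ with $\wk\neq\emptyset$. In the latter case $w=s_\emptyset s_{\wy\wk}^*$, so $t_N^*wt_N=0$ for large $N$ by \eqref{e:compress}.
\end{proof}

Next comes the pigeonhole argument.

\begin{proposition}\label{p:ray}
Let $a\in\mc A/\mc J$ be non-zero. There are $f\in\mc A$ and $\wu,\wv\in\mathbf I$ such that $\pi(f)=a$, that $f(\wi,\wj)=0$ whenever $|\wj|<|\wv|$, and that
\[
z:=\sum_{k\geqslant0}f(\wu1^k,\wv1^k)\neq0.
\]
\end{proposition}

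\begin{proof}
Take any $f$ with $\pi(f)=a$, and choose $n$ with $\sum_{\wi}\sum_{|\wj|>n}|f(\wi,\wj)|<\|a\|/2$. Rewrite each term having $|\wj|<n$ by means of \eqref{e:refine}, with $m=n-|\wj|$. This multiplies the $\ell^1$-norm by at most $2^n$, and changes neither $\pi(f)$ nor the coefficients with $|\wj|>n$. We may therefore assume that $f(\wi,\wj)=0$ whenever $|\wj|<n$.

The rays starting at the pairs $(\wu,\wv)$ with $|\wv|=n$ are pairwise disjoint, because the length of $\wv1^k$ determines $k$. Since $\|f\|\geqslant\|a\|$, it follows that
\[
\sum_{\wu}\sum_{|\wv|=n}|f(\wu,\wv)|
>\frac{\|a\|}{2}
>\sum_{\wi}\sum_{|\wj|>n}|f(\wi,\wj)|
\geqslant\sum_{\wu}\sum_{|\wv|=n}\sum_{k\geqslant1}|f(\wu1^k,\wv1^k)|.
\]
So some pair with $|\wv|=n$ satisfies $|f(\wu,\wv)|>\sum_{k\geqslant1}|f(\wu1^k,\wv1^k)|$, and for this pair $z\neq0$.
\end{proof}

\begin{corollary}\label{c:factor}
For each non-zero $a\in\mc A/\mc J$ there are $b,c\in\mc A/\mc J$ with $bac=1$.
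\end{corollary}

\begin{proof}
Take $f,\wu,\wv,z$ from Proposition~\ref{p:ray}. By Lemma~\ref{l:words} and dominated convergence, with the summable bound $|f(\wi,\wj)|$,
\[
x_N:=t_N^*s_\wu^*\,a\,s_\wv t_N
=\sum_{\wi,\wj}f(\wi,\wj)\,t_N^*s_\wu^*(s_\wi s_\wj^*)s_\wv t_N
\longrightarrow z\cdot1
\]
in norm. Hence $x_N$ is invertible for some $N$. Put $b:=x_N^{-1}t_N^*s_\wu^*$ and $c:=s_\wv t_N$.
\end{proof}

\subsection{Representing $\mc A/\mc J$ on $\ell^p$}
Let $p\in[1,\infty)$; only $p=1$ is needed before Section~\ref{s:traces}. With $(e_n)_{n\geqslant1}$ the unit vector basis of $\ell^p$, define contractions by
\begin{align*}
B_1e_n&=e_{2n},& A_1e_{2n}&=e_n,& A_1e_{2n-1}&=0,\\
B_2e_n&=e_{2n-1},& A_2e_{2n}&=0,& A_2e_{2n-1}&=e_n.
\end{align*}
Then $A_iB_i=I$ and $A_iB_j=0$ for $i\neq j$, so $s_i\mapsto B_i$, $s_i^*\mapsto A_i$ extends to a contractive unital homomorphism on $\mc A$. This vanishes at $f_0$, because $B_1A_1+B_2A_2=I$, and so it induces a contractive unital homomorphism
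\[
\Theta_p\colon\mc A/\mc J\to\mc B(\ell^p).
\]
As $\Theta_p(s_1^n)e_1=e_{2^n}$, the powers of $s_1$ are linearly independent. Thus $\mc A/\mc J$ is infinite-dimensional.

\begin{lemma}\label{l:norms}
Let $a_n:=2^{-n}(s_1^*+s_2^*)^n\in\mc A/\mc J$. Then $\|a_n\|=1$ and $\|\Theta_1(a_n)\|\leqslant2^{-n}$.
\end{lemma}

\begin{proof}
The operator $A_1+A_2$ sends basis vectors to basis vectors, so it is a contraction on $\ell^1$. This proves the second assertion. The operator $B_1+B_2$ repeats every coordinate twice, so it doubles the norm of every vector in $\ell^1$. As the involution is isometric,
\[
1\geqslant\|a_n\|=\|a_n^*\|\geqslant\|\Theta_1(a_n^*)\|=2^{-n}\|(B_1+B_2)^n\|=1.\qedhere
\]
\end{proof}

\subsection{$\mc A/\mc J$ is purely infinite but its ultrapowers are not simple}

\begin{theorem}[Daws--Horv\'ath]\label{t:main}
The Banach $*$-algebra $\mc A/\mc J$ is infinite-dimensional and purely infinite. If $\mc U$ is any countably-incomplete ultrafilter, then $(\mc A/\mc J)_{\mc U}$ has a non-zero proper closed two-sided ideal, and so is neither simple nor purely infinite.
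\end{theorem}

\begin{proof}
We have seen that $\mc A/\mc J$ is infinite-dimensional, so it is purely infinite by Corollary~\ref{c:factor}. Applying $\Theta_1$ in each coordinate gives a contractive unital homomorphism $(\mc A/\mc J)_{\mc U}\to(\mc B(\ell^1))_{\mc U}$, whose kernel is a proper closed two-sided ideal. Let $n(\gamma)$ be as in Section~\ref{s:ultra}. By Lemma~\ref{l:norms}, the family $(a_{n(\gamma)})$ represents an element of this kernel which has norm one.
\end{proof}

\section{A description of the ideal $\mc J$}\label{s:ideal}

In \cite{dh}, pure infiniteness is deduced from a characterisation of $\mc J$, namely \cite[Theorem~3.18]{dh}. We now obtain that characterisation from Section~\ref{s:main}.

A \emph{branch} is a set $\{(\wu\wn_l,\wv\wn_l)\colon l\geqslant0\}$, where $\wu,\wv\in\mathbf I$ have no common non-empty suffix, $\wn\in\{1,2\}^{\mathbb N}$, and $\wn_l$ is the prefix of $\wn$ of length $l$. In the language of \cite{dh}, condition (2) below says that $f$ has zero sums at every element without symmetric core.

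\begin{theorem}[Daws--Horv\'ath]\label{t:ideal}
For $f\in\mc A$ the following are equivalent:
\begin{enumerate}
\item $f\in\mc J$;
\item the sum of $f$ over every branch is zero;
\item $g\#f\#h\neq\delta_e$ for all $g,h\in\mc A$.
\end{enumerate}
Consequently $\mc J$ is the largest proper two-sided ideal of $\mc A$.
\end{theorem}

\begin{proof}
Since $\delta_{s_i^*}\#f_0=0=f_0\#\delta_{s_i}$ for $i=1,2$, the ideal $\mc J$ is the closed linear span of the elements
\begin{align}\label{e:span}
r_{\wi,\wj}:=\delta_{s_\wi}\#f_0\#\delta_{s_\wj^*}
=\delta_{s_\wi s_\wj^*}-\delta_{s_{\wi1}s_{\wj1}^*}-\delta_{s_{\wi2}s_{\wj2}^*}\qquad(\wi,\wj\in\mathbf I).
\end{align}

$((1)\Rightarrow(2))$: A branch containing $(\wi,\wj)$ contains exactly one of $(\wi1,\wj1)$ and $(\wi2,\wj2)$, and any other branch contains neither. So summation over a branch is a bounded functional which vanishes at every $r_{\wi,\wj}$.

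$((2)\Rightarrow(1))$: Suppose that $f\notin\mc J$, and let Proposition~\ref{p:ray}, applied to $\pi(f)$, produce $f',\wu,\wv,z$. Extend the ray starting at $(\wu,\wv)$ backwards to a branch, by deleting common last letters for as long as possible. The function $f'$ vanishes at the added pairs, so its sum over this branch is $z\neq0$. As $f-f'\in\mc J$, the previous implication shows that $f$ has the same sum.

$((1)\Rightarrow(3))$: This holds because $\mc J\neq\mc A$.

$((3)\Rightarrow(1))$: Suppose that $f\notin\mc J$. Corollary~\ref{c:factor} gives $g,h\in\mc A$ and $r\in\mc J$ with $g\#f\#h=\delta_e+r$. Put $d_N:=\delta_{s_1^N}$. We have $r_{\wi,\wj}\#d_N=0$ for $N>|\wj|$, and $\|d_N\|=1$, so $r\#d_N\to0$. Therefore $d_N^*\#g\#f\#h\#d_N\to\delta_e$. For large $N$ this element is invertible, and so (3) fails.

Finally, every element of a proper two-sided ideal satisfies (3).
\end{proof}

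\section{Bounded traces on $\mc A/\mc J$ and on $\mc O_2^p$}\label{s:traces}

As in \cite{dh}, we realise Phillips's algebra $\mc O_2^p$ as the closure of the range of $\Theta_p$. A \emph{trace} is a linear functional $\tau$ with $\tau(ab)=\tau(ba)$ for all $a,b$. The next result is \cite[Theorems~4.1, 4.3 and~4.10]{dh}. The trace in its proof is the one found there, with the letters $1$ and $2$ interchanged. The map $\Phi$ is the canonical endomorphism of the Cuntz algebra, whose $L^p$-version is also used in \cite[Section~6]{cmr}.

\begin{theorem}[Daws--Horv\'ath]
Let $p\in[1,\infty)$. The algebra $\mc A/\mc J$ has a non-zero bounded trace, while $\mc O_2^p$ has none. In particular, these Banach algebras are not isomorphic.
\end{theorem}

\begin{proof}
Through its action on the basis $(e_n)$, each $s\in\mathrm{Cu}_2$ defines a partial injection $\phi_s$ of $\mathbb N$, with $\phi_{st}=\phi_s\circ\phi_t$ and $\phi_\lozenge$ empty. If $s=s_\wi s_\wj^*$, then $\phi_s$ is a restriction of an affine map of slope $2^{\deg s}$, where $\deg s:=|\wi|-|\wj|$. Let $\tau(s)$ be the number of fixed points of $\phi_s$ when $\deg s=1$, and let $\tau(s):=0$ for all other $s\in\mathrm{Cu}_2$. A map of slope $2$ has at most one fixed point, so $\tau$ defines a bounded functional on $\mc A$. It is non-zero, as $\tau(s_2)=1$.

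Let $s,t\neq\lozenge$. If $\deg s+\deg t\neq1$, then $\tau(st)=0=\tau(ts)$. Otherwise $\tau(st)=\tau(ts)$ because $\phi_t$ maps the fixed points of $\phi_{st}$ bijectively onto those of $\phi_{ts}$. So $\tau$ is a trace. The three monomials in \eqref{e:span} have equal degree, and the partial injection of the first is the disjoint union of those of the other two. Hence $\tau$ vanishes on $\mc J$, and induces a non-zero bounded trace on $\mc A/\mc J$.

For $T\in\mc O_2^p$ put $\Phi(T):=B_1TA_1+B_2TA_2\in\mc O_2^p$. Then $\|\Phi(T)\|\leqslant\|T\|$, since
\[
\|\Phi(T)x\|^p=\|TA_1x\|^p+\|TA_2x\|^p\leqslant\|T\|^p\|x\|^p\qquad(x\in\ell^p).
\]
Any bounded trace $\sigma$ on $\mc O_2^p$ satisfies $\sigma\circ\Phi=2\sigma$. Thus $2\|\sigma\|\leqslant\|\sigma\|$, and $\sigma=0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{bkm} K.~Bardadyn, B.~Kwa\'sniewski and A.~McKee, \emph{Banach algebras associated to twisted \'etale groupoids: simplicity and pure infiniteness}, arXiv:2406.05717.

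\bibitem{cmr} G.~Corti\~nas, D.~Montero and M.~E.~Rodr\'iguez, \emph{Simplicity of $L^p$-graph algebras}, arXiv:2307.05555.

\bibitem{cuntz} J.~Cuntz, \emph{Simple $C^*$-algebras generated by isometries}, Comm. Math. Phys. \textbf{57} (1977), 173--185.

\bibitem{dlr} H.~G.~Dales, N.~J.~Laustsen and C.~J.~Read, \emph{A properly infinite Banach $*$-algebra with a non-zero, bounded trace}, Studia Math. \textbf{155} (2003), 107--129.

\bibitem{dav} K.~R.~Davidson, \emph{$C^*$-algebras by example}, Fields Institute Monographs 6, Amer. Math. Soc., 1996.

\bibitem{dh} M.~Daws and B.~Horv\'ath, \emph{A purely infinite Cuntz-like Banach $*$-algebra with no purely infinite ultrapowers}, J. Funct. Anal. \textbf{283} (2022), 109488. Results are numbered as in arXiv:2104.14989.

\bibitem{p1} N.~C.~Phillips, \emph{Analogs of Cuntz algebras on $L^p$ spaces}, arXiv:1201.4196.

\bibitem{p2} N.~C.~Phillips, \emph{Simplicity of UHF and Cuntz algebras on $L^p$ spaces}, arXiv:1309.0115.

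\end{thebibliography}

\end{document}
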